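\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{{\rm i}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\sA}{\mathsf A}
\newcommand{\sG}{\mathsf G}
\newcommand{\sK}{\mathsf K}
\newcommand{\sM}{\mathsf M}
\newcommand{\sN}{\mathsf N}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sT}{\mathsf T}
\newcommand{\Zpq}{Z_{\rm pq}}
\newcommand{\Zsq}{Z_{\rm sq}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
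\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\title[The sign problem of lattice QCD]{The sign problem of lattice QCD at nonzero density is exponential in the volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the average phase of the quark determinant in four-dimensional $SU(N)$ lattice gauge theory, $N\ge3$, with Wilson or staggered quarks. Our first result is that at any nonzero baryon chemical potential, and for every gauge coupling and every positive temperature, the average phase decays exponentially in the spatial volume. Our second result is a bound which is uniform in the temperature: the decay rate per unit of space-time volume is at least a constant times the square of a local colour asymmetry. We also deduce that Cohen's inequality between the pressures at baryon and isospin chemical potential is strict, and that reweighting from any positive ensemble has exponentially large variance.
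\end{abstract}

\maketitle

\section{Introduction}

Quantum chromodynamics (QCD) at nonzero baryon density is defined on the lattice by an integral with a complex weight (see \cite{dF,AS} and references therein). Fix integers $N\ge3$, $F\geq1$, $N_t\ge2$ and $L\ge7$, and let $\Lambda=(\Z/L\Z)^3\times\Z/N_t\Z$. The fourth direction is time, and $1/N_t$ is the temperature. A gauge field $U$ assigns a matrix $U_\nu(x)\in G=SU(N)$ to each link $(x,x+e_\nu)$. Writing $U_p$ for the holonomy around a plaquette $p$ and $dU$ for the product of normalized Haar measures, the partition function is
\begin{equation}\label{eq:w}
Z=\int w(U)\,dU,\qquad w(U)=\cD(U)\prod_pk(U_p),\qquad \cD(U)=\prod_{f=1}^F\det D_f(U).
\end{equation}
Here $k(u)=\exp\big(\beta(N^{-1}\re\tr u-1)\big)$ with $\beta\ge0$, and $D_f$ is the Dirac matrix of the flavour $f$.

We allow either of the two standard discretizations. Let $(T_\nu\psi)(x)=U_\nu(x)\psi(x+e_\nu)$, with $\psi$ periodic in space and antiperiodic in time. The chemical potential $\mu\in\R$ enters through $W=e^\mu T_4$, as in \cite{HK}. For \emph{Wilson quarks},
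\[
D=1-\kappa\sum_{j=1}^3\big[(1-\gamma_j)T_j+(1+\gamma_j)T_j^*\big]-\kappa\big[(1-\gamma_4)W+(1+\gamma_4)W^{-1}\big],
\]
where the $\gamma_\nu$ are anticommuting Hermitian $4\times4$ matrices with square one. We take $0<\kappa<1/6$, the usual range for a positive transfer matrix \cite{Lu}. For \emph{staggered quarks}, $L$ and $N_t$ are even and
\[
D=m+\tfrac12\sum_{j=1}^3\eta_j(T_j-T_j^*)+\tfrac12\eta_4(W-W^{-1}),\qquad \eta_\nu(x)=(-1)^{x_1+\dots+x_{\nu-1}},
\]
with $m\ge0$. All flavours are of the same type, but each has its own $\mu_f$ and its own $\kappa_f$ or $m_f$.

The number $Z$ is positive (see Section \ref{sec:transfer}), although $w=|w|e^{\I\theta}$ is in general complex. In order to use Monte Carlo methods one samples from $|w|$, or from $|\re w|$ \cite{dFKT,GKKNP}, and includes the remaining phase or sign in the observable. The cost of doing so is governed by the \emph{average phase} $Z/\Zpq$ and the \emph{average sign} $Z/\Zsq$, where
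\[
\Zpq=\int|w|\,dU\qquad\text{and}\qquad\Zsq=\int|\re w|\,dU
\]
are the phase quenched and sign quenched partition functions. The statement that these ratios are exponentially small in the volume is what is known as the sign problem of QCD.

The usual argument for this statement is that $Z/\Zpq$ is a ratio of two partition functions, each with an extensive free energy (see \cite{dF} or Section II of \cite{LY1}). This gives exponential decay only if the two free energy densities are different, and that is where the difficulty lies. Having $Z<\Zpq$ in every finite volume does not rule out a ratio which decays like a power, or not at all. The general result available is the non-strict inequality between the free energies, which Cohen \cite{Co} used to compare baryonic and isospin matter. The average phase has been computed within chiral perturbation theory and random matrix theory by Splittorff and Verbaarschot \cite{SV1,SV2}, and exactly in one-dimensional QCD \cite{RV}. For heavy quarks the phase has been bounded from above \cite{TKU}. The NP-hardness theorem of Troyer and Wiese \cite{TW} concerns worst-case Hamiltonians and says nothing about this particular ratio. To our knowledge, exponential decay has not been proved for the four-dimensional theory at general values of the coupling and the quark masses. We give such a proof here.

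\subsection{Exponential decay at fixed temperature}

Define the \emph{static mass} $M_f\ge0$ of a flavour by $e^{-M_f}=2\kappa_f$ in the Wilson case and by $\sinh M_f=m_f$ in the staggered case.

\begin{assumption}\label{ass}
The multiset of the $2F$ numbers $\mu_f+M_f$ and $\mu_f-M_f$ is not invariant under a change of sign.
\end{assumption}

The sum of these numbers is $2\sum_f\mu_f$, so the assumption holds whenever $\sum_f\mu_f\ne0$. In particular it holds at any nonzero baryon chemical potential, whatever the masses are.

\begin{theorem}\label{thm:main}
Fix $N\geq3$, $F$, $N_t$, $\beta\geq0$ and quark parameters which satisfy Assumption \ref{ass}. There are constants $c,C>0$ such that for all $L\ge7$,
\[
e^{-CL^3}\le\frac Z{\Zpq}\le e^{-cL^3}\qquad\text{and}\qquad\frac Z{\Zsq}\le2e^{-cL^3}.
\]
\end{theorem}

No expansion is involved, and nothing is assumed about the phase diagram. The theorem applies to massless staggered quarks and at phase transitions.

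\begin{remark}
For $F\le2$ the assumption is sharp. If it fails with $F=1$, then $\mu_1=0$. If it fails with $F=2$, then $\mu_2=-\mu_1$, and summing the cubes of the four numbers gives $\mu_1(M_1^2-M_2^2)=0$. In all of these cases $w$ is real, because $\overline{\det D(\mu)}=\det D(-\mu)$. The restriction $N\ge3$ is also needed, since $w$ is real for $SU(2)$.
\end{remark}

For two flavours of equal mass write $Z(\mu_1,\mu_2)$ for the partition function and $p_L=(N_tL^3)^{-1}\log Z$ for the pressure. The phase quenched theory at $(\mu,\mu)$ is the theory at isospin chemical potential $(\mu,-\mu)$, so $p_L(\mu,-\mu)\ge p_L(\mu,\mu)$. This is Cohen's inequality, and a quantitative form of Theorem \ref{thm:main} makes it strict.

\begin{corollary}\label{cor:cohen}
For two flavours of equal mass and any $\mu_0>0$, there is a $c>0$ such that for all $L\ge7$ and $|\mu|\le\mu_0$,
\[
p_L(\mu,-\mu)-p_L(\mu,\mu)\ge c\mu^2 .
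\]
Consequently the off-diagonal quark number susceptibility satisfies $\partial_{\mu_1}\partial_{\mu_2}p_L(0,0)\le-c/2$.
\end{corollary}

\subsection{A bound which is uniform in the temperature}

The constant $c$ in Theorem \ref{thm:main} depends on $N_t$, and it has to: for heavy quarks and small $\mu$ the average phase tends to one along $L=N_t\to\infty$ (see Section \ref{sec:low}). Our second result gives a local criterion for decay in the full space-time volume.

Let $\cR$ be the finite set of irreducible representations of $G$ which occur in the exterior algebra of $\C^N\otimes\C^{4F}$. It is closed under conjugation $\rho\mapsto\bar\rho$. Denote dimensions by $d_\rho$ and characters by $\chi_\rho$, and let $J=\sum_{\rho\in\cR}d_\rho^2$. For the temporal link $e$ at the origin, let $U^{u,e}$ be the gauge field obtained by replacing $U_e$ with $uU_e$, and set
\begin{equation}\label{eq:pi}
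\pi(\rho)=\frac1Z\int dU\,\prod_pk(U_p)\int_Gdu\,d_\rho\overline{\chi_\rho(u)}\,\cD(U^{u,e}).
\end{equation}
We will see that $\pi$ is a probability distribution on $\cR$. It is the law of the total colour of the quarks at one site. The \emph{colour asymmetry} is
\[
\delta=\tfrac12\sum_{\rho\in\cR}|\pi(\rho)-\pi(\bar\rho)|.
\]
For instance, if $n$ is the quark number at that site, then $\delta\ge|\langle\sin(2\pi n/N)\rangle|$.

\begin{theorem}\label{thm:uniform}
For all $L\geq7$, $N_t\geq2$, $\beta\geq0$ and all quark parameters,
\[
\frac Z{\Zpq}\le\exp\Big(-\frac{\delta^2}{6J^2e^{24\beta}}\,N_t\lfloor L/2\rfloor^3\Big),
\]
and $Z/\Zsq$ is at most twice the right-hand side.
\end{theorem}

We do not prove a lower bound on $\delta$ as $N_t\to\infty$, so at zero temperature this remains a criterion. Neither theorem gives a rate which survives the continuum limit, and we do not treat rooted determinants or improved actions.

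\subsection{Outline}

Both proofs start from the inequality $\Zpq\sup|\Phi|\ge|\int\Phi w\,dU|$. Bounding a quenched integral from below by a dominated integrand is also the basis of \cite{LY2}. We take $\Phi=\prod_y(1+\I\varepsilon h_y)$, with real local functions $h_y$. The modulus of each factor is $1+O(\varepsilon^2)$. The $h_y$ are chosen so that multiplying $w$ by $\I h_y$ has exactly the same effect, after integration, as a local change of the theory which keeps its partition function positive. This produces a gain of order $\varepsilon$ for each factor. Since the identities are exact, no decay of correlations is needed.

In Section \ref{sec:transfer} we reduce the space-time determinant to one time slice and estimate the cost of a local change. In Section \ref{sec:test} we construct the $h_y$ and prove Theorem \ref{thm:main}. Theorem \ref{thm:uniform} is proved in Section \ref{sec:uniform}. Section \ref{sec:cons} collects some consequences, and Appendix \ref{sec:app} contains the proof of the reduction formula.

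Throughout, $c$ and $C$ denote positive constants which may change from line to line. They may depend on $N$, $F$ and $N_t$, but never on $L$, and they can be chosen uniformly when $\beta$ and the quark parameters range over a compact set.

\section{Transfer operators and static quarks}\label{sec:transfer}

Let $\Delta_G$ be the bi-invariant Laplacian on $G$, and let $\tilde k$ be the convolution kernel of $(1-\Delta_G)^{-\dim G}$. It is a continuous real class function with $\tilde k(u)=\tilde k(u^{-1})$.

Given a set $\cE$ of links of the spatial torus $(\Z/L\Z)^3$, we define a weight $w_\cE$ by making two changes in \eqref{eq:w}, at all times:
\begin{itemize}
\item the hopping terms along the links of $\cE$ are deleted from each $D_f$;
\item on each temporal plaquette which lies over a link of $\cE$, the weight $k$ is replaced by $\tilde k$.
\end{itemize}
Write $Z_\cE=\int w_\cE\,dU$. The goal of this section is the following.

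\begin{proposition}\label{prop:cost}
We have $Z\ge e^{-CL^3}$, and $Z_\cE\ge c^{|\cE|}Z$ for every $\cE$. In particular all of these numbers are real and positive.
\end{proposition}

\subsection{Reduction to one time slice}

Split $U$ into the spatial links $V_t$ at time $t$ and the temporal links $g_t=(U_4(y,t))_y$. The group $G^{L^3}$ acts on spatial gauge fields by $(g\cdot V)_{yy'}=g_yV_{yy'}g_{y'}^{-1}$. It also acts on $\mathfrak h=\C^r\otimes\C^N\otimes\C^{L^3}$, where $r=4$ for Wilson quarks and $r=2$ for staggered quarks.

In the formulas below the $T_j$ act on one time slice, with their matrix elements along $\cE$ set to zero. For Wilson quarks take $\gamma_4=\diag(1,1,-1,-1)$ and define $B$ and $E$, acting on $\C^2\otimes\C^N\otimes\C^{L^3}$, by
\[
B=1-\kappa\sum_j(T_j+T_j^*),\qquad \kappa\sum_j\gamma_j(T_j-T_j^*)=\begin{pmatrix}0&E\\-E^*&0\end{pmatrix}.
\]
Then $1-6\kappa\le B\le1+6\kappa$ and $\|E\|\le6\kappa$. Set $b_\cE(V)=\det B$ and
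\begin{equation}\label{eq:TW}
\cT_\cE(V)=\begin{pmatrix}1&E/2\kappa\\0&1\end{pmatrix}\begin{pmatrix}B/2\kappa&0\\0&2\kappa B^{-1}\end{pmatrix}\begin{pmatrix}1&0\\E^*/2\kappa&1\end{pmatrix},
\end{equation}
which is positive definite. For staggered quarks set $b_\cE(V)=1$ and
\begin{equation}\label{eq:TS}
\cT_\cE(V)=\begin{pmatrix}H&1\\1&0\end{pmatrix},\qquad H=\eta_4\Big(2m+\sum_j\eta_j(T_j-T_j^*)\Big).
\end{equation}
This matrix is Hermitian, because $\eta_4$ anticommutes with each $T_j$. In both cases $b_\cE$ is gauge invariant and $\cT_\cE(g\cdot V)=g\cT_\cE(V)g^{-1}$.

\begin{lemma}\label{lem:red}
For each flavour there is an $a>0$, independent of $U$ and $\cE$ and with $|\log a|\le CL^3$, such that the Dirac matrix with the hopping along $\cE$ deleted has determinant
\[
a\prod_{t=0}^{N_t-1}b_\cE(V_t)\;\det\Big(1+e^{\mu N_t}\,\cT_\cE(V_0)g_0\,\cT_\cE(V_1)g_1\cdots\cT_\cE(V_{N_t-1})g_{N_t-1}\Big)_{\mathfrak h}.
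\]
\end{lemma}

For $\cE=\emptyset$ such reduction formulas are well known, see \cite{Gi,HT} for staggered and \cite{AW,NN} for Wilson quarks. We include a proof in Appendix \ref{sec:app}.

\subsection{The partition function as a Schatten norm}

We next recall the construction of the transfer operator \cite{Lu,STW} in a form which covers $w_\cE$. For a matrix $X$ on $\mathfrak h$, let $\Gamma(X)$ be its action on the exterior algebra of $\mathfrak h$. Then $\Gamma(XY)=\Gamma(X)\Gamma(Y)$, $\Gamma(X^*)=\Gamma(X)^*$ and $\tr\Gamma(X)=\det(1+X)$.

Let $\cF$ be the tensor product of $F$ copies of this exterior algebra, and let $R(g)=\Gamma(g)^{\otimes F}$. On the space $\cH$ of square integrable $\cF$-valued functions of $V$ we consider three operators.
\begin{itemize}
\item $\sA_\cE$ is multiplication by the Hermitian matrix
\[
\prod_{p\text{ spatial}}k(V_p)\;\bigotimes_{f}b_{\cE,f}(V)\,\Gamma\big(e^{\mu_f}\cT_{\cE,f}(V)\big).
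\]
\item $\sK_\cE=\prod_{e\notin\cE}\sK_e\prod_{e\in\cE}\tilde\sK_e$, where $\sK_e$ and $\tilde\sK_e$ are convolution in the variable $V_e$ with $k$ and $\tilde k$. This operator is trace class. It is positive semidefinite, because $k$ is a power series in $\tr u$ and $\overline{\tr u}$ with nonnegative coefficients.
\item $(\sG_g\Psi)(V)=R(g)\Psi(g^{-1}\cdot V)$ is the unitary action of gauge transformations. It commutes with $\sA_\cE$ and with each $\sK_e$ and $\tilde\sK_e$.
\end{itemize}

The kernel of $\sK_\cE\sG_{g_t}$ at $(V_t,V_{t+1})$ is $R(g_t)$ times the product of the weights of the temporal plaquettes between the times $t$ and $t+1$. Hence, by Lemma \ref{lem:red},
\begin{equation}\label{eq:fixedg}
\int w_\cE\prod_tdV_t=a_*\tr_\cH\big(\sA_\cE\sK_\cE\sG_{g_0}\cdots\sA_\cE\sK_\cE\sG_{g_{N_t-1}}\big),
\end{equation}
where $a_*$ is the product of the constants $a$ over the flavours. Integrating over $g_t$ turns $\sG_{g_t}$ into the projection onto the gauge invariant subspace $\cH_0$. From now on all traces and Schatten norms $\|\cdot\|_{N_t}$ are taken on $\cH_0$. We obtain
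\begin{equation}\label{eq:schatten}
Z_\cE=a_*\tr\big(\sT_\cE^{N_t}\big)=a_*\|\sT_\cE\|_{N_t}^{N_t},\qquad\sT_\cE=\sK_\cE^{1/2}\sA_\cE\sK_\cE^{1/2}.
\end{equation}
The second equality holds because $\sT_\cE$ is positive semidefinite in the Wilson case, while in the staggered case it is self-adjoint and $N_t$ is even. We drop the subscript when $\cE=\emptyset$.

\begin{proof}[Proof of Proposition \ref{prop:cost}]
Let $\Psi_0\in\cH_0$ be the constant function equal to the vacuum vector of $\cF$. It is an eigenvector of $\sK$ with eigenvalue $(\int k)^{3L^3}$, and each $\Gamma(X)$ fixes the vacuum. So $\langle\Psi_0,\sT\Psi_0\rangle\ge e^{-CL^3}$, and the first claim follows from \eqref{eq:schatten}.

Since $k$ is smooth, its Fourier coefficients decay faster than any power, and therefore $\sK_e\le C\tilde\sK_e$. The operator $\sQ=\prod_{e\in\cE}\sK_e^{1/2}\tilde\sK_e^{-1/2}$ is thus bounded by $C^{|\cE|}$. It preserves $\cH_0$ and satisfies $\sK^{1/2}=\sQ\sK_\cE^{1/2}=\sK_\cE^{1/2}\sQ$. Hence $\|\sT\|_{N_t}\le C^{|\cE|}\|\sK_\cE^{1/2}\sA\sK_\cE^{1/2}\|_{N_t}$, and by \eqref{eq:schatten} it remains to show that
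\begin{equation}\label{eq:remains}
\big\|\sK_\cE^{1/2}\sA\sK_\cE^{1/2}\big\|_{N_t}\le C^{|\cE|}\|\sT_\cE\|_{N_t}.
\end{equation}

Consider Wilson quarks first. Deleting the hopping along $\cE$ changes $B$, $B^{-1}$ and $E$ by matrices of rank at most $C|\cE|$. By \eqref{eq:TW} the same is true of $\cT$, and both $\cT$ and $\cT_\cE$ lie between $c$ and $C$. So the positive matrix $X=\cT_\cE^{-1/2}\cT\cT_\cE^{-1/2}$ has at most $C|\cE|$ eigenvalues different from one, and these are at most $C$. It follows that $\Gamma(X)\le C^{|\cE|}$, that is,
\[
\Gamma(e^\mu\cT)\le C^{|\cE|}\,\Gamma(e^\mu\cT_\cE).
\]
The same argument gives $b\le C^{|\cE|}b_\cE$. Therefore $0\le\sA\le C^{|\cE|}\sA_\cE$, and \eqref{eq:remains} follows from the min-max principle.

For staggered quarks let $H_e$ be the contribution of the link $e$ to $H$. From \eqref{eq:TS},
\[
\cT=\prod_{e\in\cE}\begin{pmatrix}1&H_e\\0&1\end{pmatrix}\cT_\cE,\qquad\text{so that}\qquad\sA=\Big(\prod_{e\in\cE}\sN_e\Big)\sA_\cE .
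\]
Here $\sN_e$ commutes with gauge transformations. It acts only on $V_e$ and on the quark modes at the two ends of $e$, as multiplication by a matrix polynomial in $V_e$ and $V_e^*$ whose size and coefficients are bounded independently of $L$. Multiplication by a smooth function is bounded on the Sobolev space $H^{-\dim G}(G)$. Thus $\sN_e'=\tilde\sK_e^{1/2}\sN_e\tilde\sK_e^{-1/2}$ extends to an operator of norm at most $C$, which preserves $\cH_0$. Since $\sN_e$ commutes with the convolutions in all the other links,
\[
\sK_\cE^{1/2}\sA\sK_\cE^{1/2}=\Big(\prod_{e\in\cE}\sN_e'\Big)\sT_\cE,
\]
which gives \eqref{eq:remains}.
\end{proof}

\section{Real test functions and the average phase}\label{sec:test}

\subsection{The static determinant}

Suppose that the quarks at a spatial site $y$ cannot hop in space. Their contribution to $\cD$ is then a function $\Theta(P_y)$ of the holonomy $P_y=U_4(y,0)\cdots U_4(y,N_t-1)$. This is the familiar static determinant \cite{BHT}:
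\begin{equation}\label{eq:Theta}
\Theta(P)=\Theta_0\prod_{f=1}^F\Big[\det\big(1+e^{N_t(\mu_f-M_f)}P\big)\det\big(1+e^{-N_t(\mu_f+M_f)}P^{-1}\big)\Big]^{r/2},
\end{equation}
with $c\le\Theta_0\le C$. Indeed, on a single time line $\det(1-sT_4^{\pm1})=\det(1+s^{N_t}P^{\pm1})$. For Wilson quarks this gives \eqref{eq:Theta} directly. For staggered quarks one uses that $N_t$ is even, together with
\[
m+\tfrac12\eta_4(W-W^{-1})=\tfrac12e^M(1+\eta_4e^{-M}W)(1-\eta_4e^{-M}W^{-1}).
\]
Note that $c\le\Theta(1)\le C$. The size of the phase problem on one time line is measured by
\[
\varpi=\max_{P\in G}|\im\Theta(P)|\le C.
\]

\begin{lemma}\label{lem:static}
Under Assumption \ref{ass} we have $\varpi>0$.
\end{lemma}

\begin{proof}
For $P=\diag(z_1,\dots,z_N)$ we have $\Theta(P)=\Theta_0\prod_iq(z_i)$, where $q$ is a Laurent polynomial with real coefficients and $q(1)>0$. Its zeros in $\C\setminus\{0\}$ are the numbers $-e^{-N_t(\mu_f\pm M_f)}$, each counted $r/2$ times.

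Suppose that $\Theta$ is real on $G$, and let $\varrho(z)=q(z)/q(1/z)$. Since $N\ge3$ we may take $P=\diag(z,z',(zz')^{-1},1,\dots,1)$. This gives $\varrho(zz')=\varrho(z)\varrho(z')$ for $z,z'$ near $1$ on the unit circle, and hence as an identity of rational functions. A multiplicative rational function which is not identically zero has no zeros or poles in $\C\setminus\{0\}$. So the multiset of zeros of $q$ is invariant under $z\mapsto1/z$, contradicting Assumption \ref{ass}.
\end{proof}

In view of the lemma, the upper bounds in Theorem \ref{thm:main} are contained in the following result.

\begin{theorem}\label{thm:quant}
For all $L\ge7$ we have $Z\le e^{-c\varpi^2L^3}\Zpq$ and $Z\le2e^{-c\varpi^2L^3}\Zsq$.
\end{theorem}

The lower bound in Theorem \ref{thm:main} follows from Proposition \ref{prop:cost} and the trivial estimate $|w|\le e^{CL^3}$.

\subsection{Saturated walls}

The difficulty in using $\Theta$ is that the quarks at $y$ do hop, and that no choice of the links in $G$ switches the hopping off. We will instead extract an extreme Fourier coefficient in the gauge field. This forces all the quark modes around $y$ to be used up by short closed loops, so that none is left for hopping in or out.

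For a spatial site $y$ consider the six unit squares
\[
y\pm\{e_i,\,2e_i,\,2e_i+e_{i+1},\,e_i+e_{i+1}\},\qquad i=1,2,3,
\]
where $e_{i+1}$ means $e_1$ for $i=3$. They are pairwise disjoint. Their union $\Sigma(y)$, which we call the \emph{wall}, contains the six neighbours of $y$ but not $y$ itself. Let $\Omega(y)=\Sigma(y)\cup\{y\}$. We need two sets of links:
\begin{itemize}
\item $\cE(y)$ consists of the links of the spatial torus with an endpoint in $\Omega(y)$, so $|\cE(y)|\le150$;
\item $\cL(y)$ consists of the temporal links of $\Lambda$ over $\Omega(y)$, together with the sides of the six squares at all times.
\end{itemize}
Let $Y=\{0,7,\dots,7(\lfloor L/7\rfloor-1)\}^3$. The cubes $y+[-3,3]^3$, $y\in Y$, are disjoint, and $|Y|\ge(L/14)^3$. For $S\subseteq Y$ write $w_S$, $\cD_S$ and $Z_S$ for the weight, the product of determinants and the partition function with $\cE=\bigcup_{y\in S}\cE(y)$.

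For $y\in Y\setminus S$ let $\cD_S^{y}$ be obtained from $\cD_S$ by deleting, in each Dirac matrix, all rows and columns over $\Omega(y)$. It does not depend on the links in $\cL(y)$, and
\begin{equation}\label{eq:addblock}
\cD_{S\cup\{y\}}=\cD_S^y\prod_{y'\in\Omega(y)}\Theta(P_{y'}).
\end{equation}

\begin{lemma}\label{lem:wall}
For each $y\in Y$ there are a number $\alpha\in\C$ with $c\le|\alpha|\le C$, and a real signed measure $\sigma$ of total variation at most one on the values of the links of $\cL(y)$ which are not over $y$, with the following property. For every $S\not\ni y$ and all values of the remaining links,
\[
\int\cD_S\,d\sigma=\alpha\,\Theta(P_y)\,\cD_S^y .
\]
\end{lemma}

\begin{proof}
We will use the following observation twice. Let $X(z)$ be a square matrix of Laurent polynomials and let $I$ be a set of indices. Suppose that the rows outside $I$ converge as $z\to\infty$, to the rows of a matrix $X_\infty$. Suppose also that each row $i\in I$, divided by $z^{n_i}$, converges to a row supported on $I$, and let $X_I$ be the $I\times I$ matrix formed by these limits. Then $\det X(z)$ has degree at most $n=\sum_in_i$, and the coefficient of $z^n$ is
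\begin{equation}\label{eq:lead}
\det X_I\cdot\det\big(X_\infty|_{I^c\times I^c}\big).
\end{equation}
This is because the limit of the rescaled matrix is block triangular.

Fix nonzero integers $\xi_1,\dots,\xi_N$ with sum zero, and write $z^\xi=\diag(z^{\xi_1},\dots,z^{\xi_N})$, which is in $G$ for $|z|=1$. Set all temporal links over $\Sigma(y)$ equal to $z_1^\xi$. Orient each of the six squares, and at each time set the four transporters along this orientation equal to $z_2^\xi$. The determinant of each flavour becomes a Laurent polynomial in $z_1,z_2$.

Consider staggered quarks, and let $I$ consist of all indices over $\Sigma(y)$. A row of colour $i$ over $\Sigma(y)$ has a single term of top order $z_1^{|\xi_i|}$. It is the forward temporal hop if $\xi_i>0$ and the backward one if $\xi_i<0$. So $X_I$ is a signed permutation matrix times a diagonal matrix with entries $\frac12e^{\pm\mu}$. By \eqref{eq:lead}, the top coefficient in $z_1$ is a nonzero constant times the determinant with the wall deleted. It does not depend on $z_2$.

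For Wilson quarks the forward temporal hop acts on the components with $\gamma_4=-1$, and the backward one on those with $\gamma_4=1$. So we first let $I$ consist of the indices over $\Sigma(y)$ with colour $i$ and $\gamma_4=-\sgn\xi_i$, for all $i$. As before $X_I$ is a weighted permutation matrix, now with weights $\pm2\kappa e^{\pm\mu}$. In the other rows over $\Sigma(y)$ the temporal hop is of order $z_1^{-|\xi_i|}$ and disappears in the limit. The top coefficient in $z_1$ is thus a nonzero constant times the determinant of a smaller matrix, in which only the components with $\gamma_4=\sgn\xi_i$ remain over the wall.

We apply \eqref{eq:lead} to this smaller matrix in the variable $z_2$, with $I$ the set of all remaining indices over the wall. Since $\gamma_j$ anticommutes with $\gamma_4$, the compression of $1\pm\gamma_j$ to an eigenspace of $\gamma_4$ is the identity. Hence the term of top order in a row of colour $i$ is $-\kappa z_2^{|\xi_i|}$, in the column of the same spin and colour at the next site of its square (the previous site if $\xi_i<0$). So $X_I$ is $-\kappa$ times a permutation matrix, and the top coefficient is again a nonzero constant times the determinant with the whole wall deleted.

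Once the wall is deleted, the time line over $y$ is disconnected from the rest of the lattice. Top coefficients multiply over the flavours. So there are integers $n_1,n_2\geq0$ such that the coefficient of $z_1^{n_1}z_2^{n_2}$ in $\cD_S$ is $\alpha_+\Theta(P_y)\cD_S^y$, with $c\le|\alpha_+|\le C$. Replacing $\xi$ by $-\xi$ leaves $n_1$ and $n_2$ unchanged. This shows that the coefficient of $z_1^{-n_1}z_2^{-n_2}$ is $\alpha_-\Theta(P_y)\cD_S^y$, with $|\alpha_-|\le C$.

Now integrate $\cD_S$ over $|z_1|=|z_2|=1$ against the real or the imaginary part of $z_1^{-n_1}z_2^{-n_2}$. This gives the desired identity with $\alpha=(\alpha_++\alpha_-)/2$ or $\alpha=(\alpha_+-\alpha_-)/2\I$. One of these two numbers has modulus at least $|\alpha_+|/2$.
\end{proof}

\subsection{The test functions}

The next statement is the key step. It says that multiplication by a purely imaginary local function makes the quarks in $\Omega(y)$ static.

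\begin{proposition}\label{prop:h}
Suppose that $\varpi>0$. For each $y\in Y$ there is a real continuous function $h_y$, which depends only on the links over $y+[-3,3]^3$ and satisfies $|h_y|\le C/\varpi$, such that for every $S\not\ni y$,
\begin{equation}\label{eq:key}
\int\I h_y\,w_S\,dU_{\cL(y)}=\int w_{S\cup\{y\}}\,dU_{\cL(y)}.
\end{equation}
Here only the links in $\cL(y)$ are integrated.
\end{proposition}

\begin{proof}
Choose $P_*$ with $|\im\Theta(P_*)|=\varpi$, and let $\alpha$ and $\sigma$ be as in Lemma \ref{lem:wall}. The numbers $\Theta(1)$ and $\Theta(P_*)$ form a basis of $\C$ over $\R$. So for $\zeta\in\C$ there are real numbers $s,s'$, depending $\R$-linearly on $\zeta$, with
\[
\alpha\big(s\,\Theta(1)+s'\,\Theta(P_*)\big)=-\I\zeta,\qquad|s|+|s'|\le C|\zeta|/\varpi .
\]
Let $\delta_1$ and $\delta_*$ be point masses at configurations of the temporal links over $y$ with holonomy $1$ and $P_*$. The real measure $\sigma_\zeta=\sigma\otimes(s\delta_1+s'\delta_*)$ on $G^{\cL(y)}$ then satisfies $\int\cD_S\,d\sigma_\zeta=-\I\zeta\,\cD_S^y$.

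We next replace $\sigma_\zeta$ by a function. Each link appears in at most $8N$ rows of a Dirac matrix. So, as a function on $G^{\cL(y)}$, $\cD_S$ lies in the space of polynomials of degree at most $8NF$ in the real and imaginary parts of the entries of each link. This space is finite dimensional, does not depend on $L$, and has a real orthonormal basis $(p_i)$. Let $\phi_\zeta=\sum_i\big(\int p_i\,d\sigma_\zeta\big)p_i$. Then $\phi_\zeta$ is real, $|\phi_\zeta|\le C|\zeta|/\varpi$, and
\begin{equation}\label{eq:phi}
\int\I\phi_\zeta\,\cD_S\,dU_{\cL(y)}=\zeta\,\cD_S^y .
\end{equation}

It remains to account for the plaquettes. Let $k_y$ be the product of the weights $k(U_p)$ over the plaquettes which contain a link of $\cL(y)$. All of them lie over $y+[-3,3]^3$, so they carry the weight $k$ in $w_S$. They include all temporal plaquettes over $\cE(y)$, and we let $\tilde k_y$ be the same product with $k$ replaced by $\tilde k$ on these. Define
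\[
\zeta_y=\int\tilde k_y\prod_{y'\in\Omega(y)}\Theta(P_{y'})\,dU_{\cL(y)}\qquad\text{and}\qquad h_y=\phi_{\zeta_y}/k_y .
\]
The function $\zeta_y$ is bounded by $C$ and does not depend on the links in $\cL(y)$, and $k_y\ge c$. So $h_y$ is real and has the stated size and locality. By \eqref{eq:phi} and \eqref{eq:addblock}, both sides of \eqref{eq:key} equal $\zeta_y\cD_S^y$ times the product of the weights of the plaquettes which contain no link of $\cL(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
We may assume that $\varpi>0$. For $y'\ne y$ the function $h_{y'}$ does not depend on the links in $\cL(y)$. We can therefore apply \eqref{eq:key} to one site after another, and get
\[
\int\prod_{y\in S}(\I h_y)\,w\,dU=Z_S\qquad\text{for all }S\subseteq Y.
\]
For real $\varepsilon$ let $\Phi_\varepsilon=\prod_{y\in Y}(1+\I\varepsilon h_y)$. Expanding the product gives
\begin{equation}\label{eq:expand}
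\int\Phi_\varepsilon\,w\,dU=\sum_{S\subseteq Y}\varepsilon^{|S|}Z_S .
\end{equation}

By Proposition \ref{prop:cost} there is a $\lambda\ge c$ such that $Z_S\ge\lambda^{|S|}Z$ for all $S$; we may take $\lambda\le1$. By Proposition \ref{prop:h} we can fix $h_*$ with $\lambda\le h_*\le C/\varpi$ and $|h_y|\le h_*$ for all $y$. Take $\varepsilon=\lambda/h_*^2$ and write $v=\lambda^2/h_*^2$, so that $c\varpi^2\le v\le1$ and $\varepsilon\lambda=\varepsilon^2h_*^2=v$. The right-hand side of \eqref{eq:expand} is at least $(1+v)^{|Y|}Z$. On the other hand the $h_y$ are real, so $|\Phi_\varepsilon|\le(1+v)^{|Y|/2}$. We conclude that
\[
\Zpq\ge(1+v)^{|Y|/2}Z\ge e^{c\varpi^2L^3}Z .
\]

For the second bound, note that $\overline{\Phi_\varepsilon}=\Phi_{-\varepsilon}$ and that the $Z_S$ are real. Hence
\begin{equation}\label{eq:re}
\int\Phi_\varepsilon\re w\,dU=\frac12\int\Phi_\varepsilon w\,dU+\frac12\int\Phi_{-\varepsilon}w\,dU=\sum_{|S|\text{ even}}\varepsilon^{|S|}Z_S.
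\end{equation}
The last sum is at least $\frac12\big[(1+v)^{|Y|}+(1-v)^{|Y|}\big]Z$, and so $\Zsq\ge\frac12(1+v)^{|Y|/2}Z$.
\end{proof}

\section{Colour asymmetry and the space-time volume}\label{sec:uniform}

The functions $h_y$ above wind around the time direction, which is why their size depends on $N_t$. We now use test functions attached to single links. They insert a positive operator between consecutive transfer operators.

For a spatial site $y$ let $R_y(u)$ be the action on $\cF$ of $u\in G$ placed at $y$. Only the representations in $\cR$ occur in it. The isotypic projections
\[
\Pi_{y,\rho}=d_\rho\int_G\overline{\chi_\rho(u)}\,R_y(u)\,du,\qquad\rho\in\cR,
\]
commute with each other, with $\sK$ and with every $\sG_g$. In Lemma \ref{lem:red}, replacing the temporal link $U_4(y,t)$ by $uU_4(y,t)$ inserts $R_y(u)$ in front of $R(g_t)$. So the derivation of \eqref{eq:schatten} shows that
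\[
\pi(\rho)=\langle\Pi_{0,\rho}\rangle,\qquad\text{where}\quad\langle\,\cdot\,\rangle=\tr(\,\cdot\,\sT^{N_t})/\tr(\sT^{N_t}).
\]
Since $\sT^{N_t}\ge0$, this proves that $\pi$ is a probability distribution. By translation invariance, $\langle\Pi_{y,\rho}\rangle=\pi(\rho)$ for every $y$ in the set $Y'=\{0,2,\dots,2\lfloor L/2\rfloor-2\}^3$.

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Let $\varphi(\rho)=\sgn(\pi(\rho)-\pi(\bar\rho))$. Then $\varphi(\bar\rho)=-\varphi(\rho)$ and $\sum_\rho\varphi(\rho)\pi(\rho)=\delta$. Define
\[
j(u)=\sum_{\rho\in\cR}\varphi(\rho)\,d_\rho\,\overline{\chi_\rho(u)},\qquad\varphi_y=\int_Gj(u)R_y(u)\,du=\sum_{\rho\in\cR}\varphi(\rho)\Pi_{y,\rho}.
\]
Because $\varphi$ is odd, $j$ is purely imaginary. Moreover $|j|\le J$.

For a temporal link $e$ over $Y'$ let $k_e$ be the product of the weights of the six plaquettes containing $e$, so that $e^{-12\beta}\le k_e\le1$. Define $h_e$ by
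\[
\I h_e(U)=\frac1{k_e(U)}\int_Gj(u)\,k_e(U^{u^{-1},e})\,du .
\]
Then $h_e$ is real and $|h_e|\le h_*:=Je^{12\beta}$. By the invariance of Haar measure, for any continuous function $\cD'$,
\[
\int\I h_e\,k_e\,\cD'\,dU_e=\int k_e(U)\int_Gj(u)\,\cD'(U^{u,e})\,du\,dU_e .
\]
In other words, multiplying $w$ by $\I h_e$ inserts the operator $\varphi_y$ at the position of $e$.

No two temporal links over $Y'$ belong to a common plaquette, so this identity can be applied to all of them in turn. Let $|\varepsilon|\le1/2$, let $\Phi_\varepsilon=\prod_e(1+\I\varepsilon h_e)$, with the product over these links, and let $\sM=\prod_{y\in Y'}(1+\varepsilon\varphi_y)$. The operator $\sM$ is positive and invertible and commutes with $\sK$. As in \eqref{eq:fixedg} and \eqref{eq:schatten},
\begin{equation}\label{eq:M}
\int\Phi_\varepsilon\,w\,dU=a_*\tr\big((\sM\sT)^{N_t}\big)=a_*\big\|\sM^{1/2}\sT\sM^{1/2}\big\|_{N_t}^{N_t}.
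\end{equation}

The function $z\mapsto\sM^{z/2}\sT\sM^{z/2}$ is entire, and its Schatten norm depends only on $\re z$. By the three lines theorem,
\[
\psi(s)=N_t\log\big\|\sM^{s/2}\sT\sM^{s/2}\big\|_{N_t}=\log\tr\big((\sM^s\sT)^{N_t}\big)
\]
is convex in $s\in\R$. Hence $\psi(1)\ge\psi(0)+\psi'(0)$, and $\psi'(0)=N_t\langle\log\sM\rangle$. Using $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, we find that \eqref{eq:M} is at least $Z\exp\big(N_t|Y'|(\varepsilon\delta-\varepsilon^2)\big)$.

On the other hand $|\Phi_\varepsilon|\le\exp(N_t|Y'|\varepsilon^2h_*^2/2)$. Choosing $\varepsilon=\delta/(2+h_*^2)$ gives
\[
\log\frac{\Zpq}Z\ge N_t|Y'|\,\frac{\delta^2}{2(2+h_*^2)}\ge N_t|Y'|\,\frac{\delta^2}{6h_*^2},
\]
which is the first claim. The second follows from the first equality in \eqref{eq:re}, which holds here as well, because \eqref{eq:M} is nonnegative for both signs of $\varepsilon$.
\end{proof}

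\section{A few consequences}\label{sec:cons}

\subsection{Baryon and isospin chemical potential}

\begin{proof}[Proof of Corollary \ref{cor:cohen}]
The partition function $\Zpq$ at $(\mu,\mu)$ equals $Z(\mu,-\mu)$. By Theorem \ref{thm:quant} it is therefore enough to show that $\varpi\ge c|\mu|$ for $|\mu|\le\mu_0$. The function $\varpi$ is continuous in $\mu$, and it is positive for $\mu\ne0$ by Lemma \ref{lem:static}. So only small $\mu$ needs to be considered.

Let $\omega=e^{2\pi\I/N}$ and $x=e^{-N_tM}$. By \eqref{eq:Theta},
\[
\Theta(\omega1)=\Theta_0\big[(1+xe^{N_t\mu}\omega)(1+xe^{-N_t\mu}\bar\omega)\big]^{rN}.
\]
This is positive at $\mu=0$. The derivative of its argument there is $2rNN_tx\im\omega/|1+x\omega|^2$, which is not zero since $N\ge3$. This proves the first claim.

For the second, $p_L$ is smooth and $p_L(-\mu_1,-\mu_2)=p_L(\mu_1,\mu_2)$. So for fixed $L$,
\[
p_L(\mu,\mu)-p_L(\mu,-\mu)=2\mu^2\,\partial_{\mu_1}\partial_{\mu_2}p_L(0,0)+o(\mu^2).\qedhere
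\]
\end{proof}

\subsection{Reweighting from an arbitrary ensemble}

Suppose that gauge fields are sampled from some probability density $\nu>0$. This covers reweighting from $\mu=0$, from imaginary or isospin chemical potential, and from other couplings or masses. The real unbiased estimator of $Z$ is $\re w/\nu$. As observed in \cite{dFKT}, the best choice is $\nu\propto|\re w|$. Indeed, by the Cauchy--Schwarz inequality the second moment $\int(\re w)^2/\nu\,dU$ is at least $\Zsq^2$. From Theorem \ref{thm:main} we deduce:

\begin{corollary}
Under Assumption \ref{ass}, for every choice of $\nu$ the relative variance of $\re w/\nu$ is at least $\frac14e^{2cL^3}-1$.
\end{corollary}

This is a statement about importance sampling in the link variables. It does not concern methods which change the variables or the contour of integration.

\subsection{Heavy quarks at low temperature}\label{sec:low}

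Finally we check that the constant $c$ in Theorem \ref{thm:main} cannot be uniform in $N_t$. The argument is the hopping expansion, as in \cite{TKU}. Take Wilson quarks with $q=\max_f\kappa_f(6+2e^{|\mu_f|})<1$. Then $\|1-D\|\le q$ for each flavour, and $\log\det D=-\sum_{n\geq1}\frac1n\tr(1-D)^n$.

A closed path of length $n<N_t$ does not wind around the time direction. So the corresponding trace does not depend on $\mu$, and it is real because $D^*=\gamma_5D\gamma_5$ at $\mu=0$. Bounding the other terms by the dimension times $q^n/n$, we get for every gauge field
\[
|\theta|\le4NFL^3\,\frac{q^{N_t}}{1-q}.
\]
Hence $Z/\Zpq\to1$ along $L=N_t\to\infty$, even if $\mu\neq0$. By Theorem \ref{thm:uniform}, the colour asymmetry tends to zero in this limit.

\appendix

\section{Proof of the reduction formula}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{lem:red}]
We regard $B$, $E$, $H$ and $\cT=\cT_\cE$ as block diagonal in time. Recall that $(W\psi)_t=e^\mu g_t\psi_{t+1}$, with $\psi_{N_t}=-\psi_0$. Block Gaussian elimination gives
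\begin{equation}\label{eq:cyclic}
\det(1-\cT W)=\det\Big(1+e^{\mu N_t}\,\cT(V_0)g_0\cdots\cT(V_{N_t-1})g_{N_t-1}\Big)_{\mathfrak h}.
\end{equation}
Let $d=\frac r2NL^3N_t$, which is even. The antiperiodic shift on $\Z/N_t\Z$ has determinant $(-1)^{N_t}$, and the links have determinant one. So $W$ has determinant $e^{\mu d}$ on each of the two $d$-dimensional halves of the space on which $\cT$ acts.

For Wilson quarks,
\[
D=\begin{pmatrix}B-2\kappa W^{-1}&E\\-E^*&B-2\kappa W\end{pmatrix},\qquad
D\begin{pmatrix}W&0\\0&1\end{pmatrix}=\begin{pmatrix}-2\kappa&E\\0&B\end{pmatrix}-\begin{pmatrix}-B&0\\E^*&2\kappa\end{pmatrix}W .
\]
Multiplying out \eqref{eq:TW}, one checks that
\[
\begin{pmatrix}-2\kappa&E\\0&B\end{pmatrix}^{-1}\begin{pmatrix}-B&0\\E^*&2\kappa\end{pmatrix}
=\begin{pmatrix}(B+EB^{-1}E^*)/2\kappa&EB^{-1}\\B^{-1}E^*&2\kappa B^{-1}\end{pmatrix}=\cT .
\]
Thus $e^{\mu d}\det D=(2\kappa)^d\prod_tb_\cE(V_t)\det(1-\cT W)$. By \eqref{eq:cyclic} the lemma holds with $a=(2\kappa e^{-\mu})^d$.

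For staggered quarks $2\eta_4D=H+W-W^{-1}$, and $\det\eta_4=1$ because $N_t$ is even. Taking a Schur complement,
\[
\det(1-\cT W)=\det\begin{pmatrix}1-HW&-W\\-W&1\end{pmatrix}=\det(1-HW-W^2)=\det(-2\eta_4DW).
\]
The right-hand side is $(2e^\mu)^d\det D$, so the lemma holds with $a=(2e^\mu)^{-d}$.
\end{proof}

\end{document}
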